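\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{paralist}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\inn}{in}

\title{Optimal Voronoi Separators, and a Tight Approximation Scheme\\ for Piercing Fat Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

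\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n>d$ points in $\R^d$. We compute, in expected $d^{O(1)}n$ time, a sphere with at least $n/3$ of the points on each side, and $O(\sqrt d\,n^{1-1/d})$ guards on it whose insertion keeps the Voronoi cells of the two sides apart. The hidden constant is absolute. We prove that both the fraction $1/3$ and the number of guards are optimal, in every dimension $d\ge2$. If several spheres are allowed, the same bound suffices to halve $P$ exactly.

We also show that a few guards make a geometric hitting set instance narrow enough for dynamic programming. This gives a $(1+\eps)$-approximation for piercing $n$ fat objects of arbitrary sizes in time $n^{O(1/\eps^{d-1})}$, which is optimal under Gap-ETH.
\end{abstract}

\section{Introduction}

\paragraph{Separating by spheres.}
A separator cuts an instance into two large parts that barely interact, and so makes recursion possible. The classical example is the planar separator theorem \cite{LT79}. Miller et al.\ \cite{MTTV97} found a geometric counterpart: for $n$ balls of bounded ply in $\R^d$, some sphere crosses $O(n^{1-1/d})$ of them and leaves at most $\frac{d+1}{d+2}n$ on either side. Smith and Wormald \cite{SW98} reach the ratio $2/3$ using boxes. Very recently, Spalding-Jamieson and Stock \cite{SS26} obtained the ratio $3/4$ with one sphere in every dimension. They also showed that $\sqrt d$ is the right dependence on the dimension for ball graphs.

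\paragraph{Voronoi separators.}
Delaunay graphs in three or more dimensions can be complete, so deleting a few vertices does not separate them. Bhattiprolu and Har-Peled \cite{BH16} showed that \emph{inserting} points does. They find a sphere, and $O_d(n^{1-1/d})$ new points on it, called guards, after whose insertion no cell of an inner point touches a cell of an outer point. Each side is guaranteed only a $2^{-\Omega(d)}$ fraction of the input, and the constant in the size bound is at least exponential in $d$. Their separator and its variants have since been used for clustering \cite{BV15,BH20}.

\paragraph{Piercing.}
A Voronoi separator is a hitting set for a family of balls. This connection led in \cite{BH16} to a local search PTAS for piercing balls and fat objects, with running time $n^{O(1/\eps^d)}$. Chan's earlier scheme \cite{Cha03} has the same running time. For \emph{unit} balls, shifting \cite{HM85} combined with a separator algorithm takes $n^{O(1/\eps^{d-1})}$ time. C\'aceres, Kisfaludi-Bak and Odak \cite{CKO26} proved this optimal under Gap-ETH in every dimension, extending planar results of Marx \cite{Mar07}.

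\subsection{Our Results}

\begin{enumerate}[(A)]
\item \textbf{A sphere with balance $1/3$.} In Section~\ref{sec:sep} we compute a sphere with at least $n/3$ points on each side, and a Voronoi separator on it of size $O(\sqrt d\,n^{1-1/d})$ (Theorem~\ref{thm:main}). Iterating yields a split into any two prescribed sizes within the same bound (Theorem~\ref{thm:exact}).

\item \textbf{Matching lower bounds.} In Section~\ref{sec:lower} we show that a sphere with $(1/3+\gamma)n$ points on each side may need $\Omega_d(\gamma n)$ guards (Theorem~\ref{thm:balance}). We also show that, for every $d$ and all large $n$, there are inputs on which every balanced partition needs $\Omega(\sqrt d\,n^{1-1/d})$ guards (Theorem~\ref{thm:size}). Both bounds allow the guards to be anywhere.

\item \textbf{A tight PTAS for piercing.} In Section~\ref{sec:ptas} we give a deterministic PTAS for piercing fat objects of arbitrary sizes that runs in $n^{O(1/\eps^{d-1})}$ time, for every fixed $d\ge2$ (Theorem~\ref{thm:ptas}). This matches the lower bound of \cite{CKO26}.

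\medskip
\textbf{Sketch of algorithm.} As in \cite{BH16}, we first cut the instance into pieces with optimum $O(1/\eps^d)$. We do not solve a piece exactly. We guess $O(1/\eps^{d-1})$ further guards, which do not disconnect the piece but make it narrow. What remains has a kd-tree in which only $O(1/\eps^{d-1})$ solution points of any cell interact with the outside. Dynamic programming finishes the job.
\end{enumerate}

\paragraph{Significance of the results.}
Items (A) and (B) determine the best balance in the separator theorem of \cite{BH16}, and the best size up to an absolute constant. Item (C) determines the exponent of the piercing PTAS up to a constant factor, assuming Gap-ETH. It applies to explicitly listed objects. We do not improve the running time of \cite{BH16} for separating a \emph{prescribed} partition, where the family of balls is infinite.

\paragraph{Relation to earlier work.}
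Lifting to a sphere and cutting in a random direction goes back to \cite{MTTV97}, and it is also the source of the factor $\sqrt d$ in \cite{SS26}. Guarding a sphere by a net and by projections of nearby points is from \cite{BH16}. The new step in (A) is Lemma~\ref{lem:gap}, which gives the balance $1/3$. For fixed $d$, exact halving already follows by iterating \cite{BH16}, but with a far larger constant. Lower bounds for vertex separators, such as that of \cite{SS26}, do not imply (B), because one guard can destroy many adjacencies.

The random kd-tree in (C) is in the spirit of Arora's dissection \cite{Aro98}, and adapting the guards to the local density is in the spirit of \cite{KNW21}. For disks in the plane, the running time in (C) can also be obtained from the exact algorithm of Marx and Pilipczuk \cite{MP15}. A preprint of Shahrokhi \cite{Sha15} states this running time for all fat objects, as a consequence of an exact $n^{O(\opt^{1-1/d})}$ time algorithm for piercing. Appendix~\ref{sec:hard} shows that, unless ETH fails, no such exact algorithm exists, even for fat convex polygons. We use no such subroutine.

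\section{Preliminaries}

We work in the real RAM with elementary functions and random reals. The Euclidean norm is $|\cdot|$. Balls and Voronoi cells are closed.

\begin{defn}
Let $(P_1,P_2)$ be a partition of a finite set $P\subset\R^d$. A finite set $Z$ of \emph{guards} is a \emph{Voronoi separator} for it if, in the Voronoi diagram of $P\cup Z$, the cells of $P_1$ are disjoint from the cells of $P_2$.
\end{defn}

The following is a form of the hitting set reformulation in \cite{BH16}.

\begin{lemma}\label{lem:balls}
The set $Z$ is a Voronoi separator for $(P_1,P_2)$ if and only if every ball that meets both $P_1$ and $P_2$ has a guard in its interior.
\end{lemma}
\begin{proof}
A common point of two cells, one from each class, is the center of a ball that meets both classes and has no guard in its interior. Conversely, take such a ball. Shrink it about its center until one class meets it only on the boundary, say at $p$. Then shrink it toward $p$ until the same holds for the other class. The center of the resulting ball lies in a cell of each class.
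\end{proof}

\section{Computing an optimal Voronoi separator}\label{sec:sep}

In this section $n>d\ge2$, and all hidden constants are absolute.

\subsection{Preliminaries: lifting and guarding}

Let $\Sigma$ be the unit sphere of $\R^{d+1}$. The \emph{lift} $\pi(x)=(2x,|x|^2-1)/(|x|^2+1)$ maps $\R^d$ onto $\Sigma$ minus its north pole. It maps balls to caps, and
\begin{equation}\label{eq:chord}
|\pi(x)-\pi(y)|=\frac{2|x-y|}{\sqrt{(1+|x|^2)(1+|y|^2)}}.
\end{equation}
Given a unit vector $u$, the \emph{height} of $x\in\Sigma$ is $h(x)=\artanh\ip ux\in[-\infty,\infty]$. For $s\in\R$, let $E_s=\{x\in\Sigma : h(x)=s\}$. If $E_s$ misses the north pole, then it is the lift of a sphere, and its two sides correspond to the inside and the outside of that sphere.

\begin{lemma}\label{lem:guard}
There is a constant $c_1$ with the following property. Let $Q\subset\Sigma\setminus E_s$ be finite. There is a set $Z\subset E_s$ that meets the interior of every cap containing points of $Q$ on both sides of $E_s$. Its size can be made at most
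\begin{compactenum}[\quad(i)]
\item $(c_1/\ell)^{d-1}+\#\{p\in Q: |h(p)-s|\le\ell\}$, for any given $0<\ell\le1$, or
\item $|Q|+d+1$.
\end{compactenum}
It can be computed in $d^{O(1)}(|Q|+|Z|)$ time.
\end{lemma}
\begin{proof}
Under stereographic projection from $u$, shifting all heights by $-s$ is a dilation, so it preserves caps. We may thus assume that $s=0$, and $E_0$ is the unit sphere of $u^\perp\cong\R^d$. Let $\bar p$ be the orthogonal projection of $p$ to $u^\perp$. For $p\in Q$ we have $|\bar p|=\sech h(p)<1$.

We claim that it suffices for every $\bar p$, $p\in Q$, to lie in the interior of $\conv Z$, taken in $u^\perp$. Indeed, let the cap $\{x:\ip wx\ge\tau\}$ contain points of $Q$ on both sides. One of them, $p$, has $\ip wu\ip pu\le0$. If $\bar w\ne0$, then some $z\in Z$ satisfies
\[
\ip wz=\ip{\bar w}z>\ip{\bar w}{\bar p}\ge\ip wp\ge\tau .
\]
If $\bar w=0$, then $\ip wz=0>\ip wp\ge\tau$ for every $z\in Z$.

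Once the origin is interior to $\conv Z$, the single guard $\bar p/|\bar p|$ takes care of $p$. Starting with the vertices of a regular simplex gives (ii).

For (i), put $\delta=\ell/2$ and take a grid of side $\delta/\sqrt d$ in $u^\perp$. Start with one point of $E_0$ from each grid cell that meets $E_0$. These cells lie in the shell with radii $1\pm\delta$. As the unit ball has volume at most $(2\pi e/d)^{d/2}$, there are at most $d\,2^d(2\pi e)^{d/2}\delta^{1-d}\le(c_1/\ell)^{d-1}$ of them. They can be listed coordinate by coordinate, in $d^{O(1)}$ time each. The chosen points are $\delta$-dense in $E_0$, so their hull contains the ball of radius $1-\ell^2/8>\sech\ell$ about the origin. Hence only the points with $|h(p)|\le\ell$ need a guard of their own.
\end{proof}

\subsection{The algorithm}

For $p\in P$, let $r(p)>0$ be the least radius of a ball centered at $p$ that contains at least $n/2$ points of $P$. Once $P$ is lifted to a set $Q\subset\Sigma$, and for $v\in\R^{d+1}$, let $a(v)\le b(v)$ be the $\lceil n/3\rceil$th smallest and the $\lceil n/3\rceil$th largest of the values $\ip vy$, $y\in Q$. Put $\eta=1/4000$ and $\lambda=\eta/(5\sqrt{d+1})$.

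\begin{compactenum}[\quad(A)]
\item Pick a random $o\in P$. Translate and scale so that $o=0$ and $r(o)=1$. Let $Q=\pi(P)$.
\item Pick a random $x\in Q$, and an independent standard Gaussian vector $g\in\R^{d+1}$. Look for $v\in\{g,\,x,\,g+x,\,g-x\}$ with $|v|\le5\sqrt{d+1}$ and $b(v)-a(v)\ge\eta$. If there is none, return to (A).
\item Let $u=v/|v|$. Pick $s$ uniformly from an interval of length $\lambda$ that lies between the heights $\artanh(a(v)/|v|)$ and $\artanh(b(v)/|v|)$. Such an interval exists since $\artanh'\ge1$.
\item Let $\ell=c_1n^{-1/d}$. Guard $E_s$ using Lemma~\ref{lem:guard}(i) if $\ell\le1$, and using Lemma~\ref{lem:guard}(ii) otherwise. Map $E_s$ and its guards back to $\R^d$.
\end{compactenum}

\subsection{Correctness}

Call $Q$ \emph{spread} if, for every $x\in Q$, at most $n/2$ points of $Q$ are within distance $1/6$ of $x$.

\begin{lemma}\label{lem:spread}
With probability at least $1/2$, step (A) produces a spread set.
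\end{lemma}
\begin{proof}
Let $r^*=\min_p r(p)$. A ball attaining $r^*$ contains at least $n/2$ points, and each of them has $r(p)\le2r^*$. Assume that $o$ is one of them, so that $r^*\ge1/2$ after scaling.

Consider a set $K\subseteq P$ whose lift has diameter at most $1/3$. If $K$ misses the unit ball, then $|K|\le n/2$. Otherwise, let $p\in K$ have $|p|\le1$. By \eqref{eq:chord}, the distance $t$ from $p$ to any point of $K$ satisfies $2t/\sqrt{2(1+(1+t)^2)}\le1/3$. This forces $t<1/2\le r(p)$, and so $|K|<n/2$.
\end{proof}

The next lemma is the key to the balance. If all four directions fail, then four thin slabs, each holding more than a third of the points, must nearly share a common flat. Their overlap turns out to be too light for that.

\begin{lemma}\label{lem:gap}
If $Q$ is spread, then step (B) succeeds with probability at least $1/6$.
\end{lemma}
\begin{proof}
Fewer than $n/3$ points $y\in Q$ have $\ip vy<a(v)$, and fewer than $n/3$ have $\ip vy>b(v)$. This has two consequences. First, the slab $A(v)=\{y\in Q:a(v)\le\ip vy\le b(v)\}$ has more than $n/3$ points. Second, for any $v$ and $w$, some $y\in Q$ satisfies $\ip vy\ge a(v)$, $\ip wy\ge a(w)$ and $\ip{v+w}y\le b(v+w)$. Using also $a(-v)=-b(v)$, we get
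\begin{equation}\label{eq:add}
a(v)+a(w)\le b(v+w)\qquad\text{and}\qquad a(v+w)\le b(v)+b(w).
\end{equation}

Suppose that $x\in A(g)$, and that $b(v)-a(v)<\eta$ for all four vectors $v$. Put $\phi(y)=\ip gy-a(g)$ and $\psi(y)=\ip xy-a(x)$. By \eqref{eq:add}, the points of $A(g)$, $A(x)$, $A(g+x)$ and $A(g-x)$ satisfy, respectively,
\[
|\phi|<\eta,\qquad|\psi|<\eta,\qquad|\phi+\psi|<3\eta,\qquad|\phi-\psi|<3\eta .
\]
Let $D$ be the set of points that lie in at least two of these slabs. Summing the sizes of the slabs gives $4n/3<n+3|D|$, so $|D|>n/9$. Every $y\in D$ has $|\phi(y)|<4\eta$ and $|\psi(y)|<4\eta$.

More than $2n/3$ points have $\ip xy\ge a(x)$. Since $Q$ is spread, it follows that $a(x)<1-1/72$. So every $y\in D$ has $\ip xy<1-1/72+4\eta<1-1/144$. Consequently, more than $n/9$ points $y$ satisfy
\begin{equation}\label{eq:bad}
|y-x|\ge1/9\qquad\text{and}\qquad|\ip g{y-x}|=|\phi(y)-\phi(x)|\le5\eta .
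\end{equation}
For fixed $x$ and $y$, the probability of \eqref{eq:bad} is at most $10\eta\cdot9/\sqrt{2\pi}\le36\eta$. By Markov's inequality, the event we supposed has probability at most $324\eta$.

Finally, $\Pr[x\in A(g)]>1/3$ and $\Pr[|g|>4\sqrt{d+1}]\le1/16$. The success probability is therefore at least $1/3-324\eta-1/16>1/6$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n>d\ge2$ points in $\R^d$. One can compute, in expected $d^{O(1)}n$ time, a sphere $\mathbb S$ disjoint from $P$, and a set $Z\subset\mathbb S$, such that
\begin{compactenum}[\quad(i)]
\item $|Z|\le C\sqrt d\,n^{1-1/d}$, where $C$ is an absolute constant,
\item at least $n/3$ points of $P$ are inside $\mathbb S$, and at least $n/3$ are outside, and
\item $Z$ is a Voronoi separator for this partition.
\end{compactenum}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:spread} and~\ref{lem:gap}, steps (A) and (B) are run at most $12$ times in expectation. With linear time selection, each run takes $O(dn)$ time. Almost surely, $E_s$ misses $Q$ and the north pole. The definitions of $a(v)$ and $b(v)$ give (ii), and Lemmas~\ref{lem:balls} and~\ref{lem:guard} give (iii).

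If $\ell>1$, then $|Z|\le2n<2c_1n^{1-1/d}$. Otherwise, each point has height within $\ell$ of $s$ with probability at most $2\ell/\lambda$, so
\[
\mathbf E|Z|\le n^{1-1/d}+2\ell n/\lambda=O(\sqrt d\,n^{1-1/d}).
\]
Repeat steps (C) and (D) until $|Z|$ is at most twice this bound. In expectation, at most two attempts are needed.
\end{proof}

\begin{theorem}\label{thm:exact}
For every integer $0\le k\le n$, one can compute, in expected $d^{O(1)}n$ time, a partition $(P_1,P_2)$ of $P$ with $|P_1|=k$, and a Voronoi separator for it of size $O(\sqrt d\,n^{1-1/d})$.
\end{theorem}
\begin{proof}
Maintain a set $U$ of unassigned points, initially $P$, and the number $k'\le|U|$ of points that $P_1$ still needs. While $|U|>d$, split $U$ into $U'$ and $U''$ by Theorem~\ref{thm:main}. If $|U'|\le k'$, move $U'$ to $P_1$. Otherwise, move $U''$ to $P_2$. When $|U|\le d$, split $U$ in the required proportion by a generic $E_s$, using Lemma~\ref{lem:guard}(ii).

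Any $p\in P_1$ and $q\in P_2$ are on opposite sides in some round. The guards of that round meet the interior of every ball containing both, so Lemma~\ref{lem:balls} applies. The set $U$ shrinks by a factor of $2/3$ in each round, and $1-1/d\ge1/2$. Hence the sizes and the running times are bounded by geometric series. The last round adds at most $2d+1=O(n^{1-1/d})$ guards.
\end{proof}

\paragraph{Remark.}
Lemma~\ref{lem:gap} also improves the balance of a single sphere in \cite{MTTV97,SS26} to $2/3$. Take $n$ balls with distinct centers, covering no point more than $\kappa$ times. Run steps (A) and (B) on the centers, and cut by $\ip vy=\tau$, with $\tau$ uniform in $[a(v),b(v)]$. A ball that lifts to a cap of chordal radius $\rho$ is crossed with probability $O(\sqrt d\,\rho)$. This cap covers at least a $\frac12(\rho/2)^d$ fraction of $\Sigma$ \cite[Lemma~2.3]{Bal97}, so $\sum\rho^d\le2^{d+1}\kappa$. By H\"older's inequality, $O(\sqrt d\,\kappa^{1/d}n^{1-1/d})$ balls are crossed in expectation.

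\section{Lower bounds}\label{sec:lower}

\subsection{The balance of a sphere}

\begin{theorem}\label{thm:balance}
Fix $d\ge2$. For infinitely many $n$, there is a set $P$ of $n$ points in $\R^d$ with the following property. If a ball contains at least $n/3+m$ points of $P$ and misses at least $n/3+m$, where $m>0$, then every Voronoi separator for this partition has $\Omega_d(m)-O_d(1)$ guards.
\end{theorem}
\begin{proof}
Let $R=\{-1,0,1\}^d\setminus\{0\}$. Take three \emph{centers} at mutual distances at least $4d$. The \emph{arm} of a center $c$ consists of the \emph{rings} $c+sR$, for $s=4^{-1},\dots,4^{-J}$. Let $P$ be the union of the three arms.

A ring is \emph{split} if it meets both classes. The grid graph on $R$ is connected, so a split ring has two points at distance $s$ in different classes. The interior of their diametral ball lies in the region $s/2<\|y-c\|_\infty<3s/2$. These regions are pairwise disjoint. By Lemma~\ref{lem:balls}, the number of guards is at least the number $k$ of split rings.

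Let the ball have center $o$ and radius $\rho$. It meets at least two arms, so $\rho>d$. Fix a center $c$, and let $t=\bigl||c-o|-\rho\bigr|$. A ring with $s\sqrt d<t$ lies on the same side as $c$.

A ring with $s\ge4\sqrt d\,t$ is split. Indeed, in this case $|c-o|\ge d/2$. Choose a signed coordinate vector $e$ with $\ip{c-o}e\ge|c-o|/\sqrt d$. Then
\[
|c+se-o|\ge|c-o|+\frac s{\sqrt d}>\rho,\qquad
|c-se-o|\le|c-o|-\frac s{\sqrt d}+\frac{s^2}{2|c-o|}<\rho .
\]
Only $O_d(1)$ rings fall in neither case. So all but $O_d(k+1)$ points lie on the same side as their center. Two of the three centers are on the same side, and hence the other side has at most $n/3+O_d(k+1)$ points.
\end{proof}

\subsection{The number of guards}

We need a lattice that has nearly shortest vectors roughly in every direction. We use two known facts.

\begin{compactenum}[\quad(F1)]
\item Let $\Lambda$ be a Haar-random lattice of covolume one in $\R^d$, $d\ge4$, and let $F$ be bounded, measurable and compactly supported. Then $\sum_{v\in\Lambda\setminus0}F(v)$ has mean $\int F$ \cite{Sie45}, and variance at most $2\zeta(d/2)^2\int F^2\le6\int F^2$. The variance bound is Rogers's second moment formula \cite{Rog55} combined with the Cauchy--Schwarz inequality.
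\item If $f$ is a Lipschitz function with mean $\bar f$ on a cube $Q$ of side $q$, then $\int_Q|f-\bar f|\le\frac q2\int_Q|\nabla f|$. This is the functional form of Hadwiger's isoperimetric inequality for the cube \cite{Had72}.
\end{compactenum}

\begin{lemma}\label{lem:lattice}
There is an absolute constant $c_2>0$ such that, for every $d$, some lattice $\Lambda\subset\R^d$ of covolume one has the following property. Let $\lambda_1$ be its minimum distance, and let $\Gamma=\{\gamma\in\Lambda:0<|\gamma|\le1.3\lambda_1\}$. Then $\max_{\gamma\in\Gamma}\ip\gamma u\ge c_2\sqrt d$ for every unit vector $u$.
\end{lemma}
\begin{proof}
For bounded $d$ take $\mathbb Z^d$, so assume that $d$ is large. Let $r=\Omega(\sqrt d)$ be the radius of a ball of volume $1/4$. Let $K$ be the ball of radius $1.3r$ about the origin, and let $k=2\lceil d/200\rceil$. For a random lattice $\Lambda$, put $V=K\cap\Lambda\setminus\{0\}$, and consider the tensor
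\[
\Delta=\sum_{v\in V}v^{\otimes k}-\int_Kv^{\otimes k}\,dv .
\]
Applying (F1) to each coordinate gives $\mathbf E|\Delta|^2\le6(1.3r)^{2k}\,1.3^d/4$. By (F1) and Markov's inequality, each of the events
\[
\lambda_1>r,\qquad|V|\le1.3^d,\qquad|\Delta|\le\sqrt6\,(1.3r)^k\,1.3^{d/2}
\]
has probability at least $3/4$. Fix a lattice satisfying all three. Then $V\subseteq\Gamma$.

Let $u$ be a unit vector. The ball of radius $1.2r$ about $0.1ru$ lies in $K$, and on half of it $\ip vu\ge0.1r$. Since $k$ is even, $\int_K\ip vu^k\,dv\ge(0.1r)^k\,1.2^d/8$. As $13^{1/100}<1.2/\sqrt{1.3}$, this is at least $2|\Delta|$ for large $d$. Hence $\sum_{v\in V}\ip vu^k\ge(0.1r)^k\,1.2^d/16$, and some $v\in V$ has
\[
|\ip vu|\ge0.1r\,\bigl((12/13)^d/16\bigr)^{1/k}=\Omega(r).
\]
The set $\Gamma$ is symmetric, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:six}
Fix $\gamma\in\Gamma$. No point lies in more than six of the diametral balls of the pairs $\{p,p+\gamma\}$, $p\in\Lambda$.
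\end{lemma}
\begin{proof}
Suppose that $z$ lies in $j$ of them, with centers $y_1,\dots,y_j$. Then
\[
\tbinom j2\lambda_1^2\le\sum_{i<i'}|y_i-y_{i'}|^2\le j\sum_i|y_i-z|^2\le j^2(0.65\lambda_1)^2,
\]
which gives $j\le6$.
\end{proof}

\begin{theorem}\label{thm:size}
There is an absolute constant $c>0$ such that the following holds for every $d\ge2$ and all $n\ge n_0(d)$. There is a set of $n$ points in $\R^d$ such that every partition of it into two classes, each of size at least $n/3$, needs at least $c\sqrt d\,n^{1-1/d}$ guards.
\end{theorem}
\begin{proof}
Fix $d$ and let $n\to\infty$. Let $P$ be a set of $n$ points of the lattice $\Lambda$ of Lemma~\ref{lem:lattice} that includes all lattice points in a cube $[0,q]^d$, where $q=(1-o(1))n^{1/d}$. Let $Z$ separate a partition $(P_1,P_2)$ as in the statement. We may assume that $|Z|\le\sqrt d\,n^{1-1/d}=o(n)$. The plan is to smooth the partition into a function $f$, and to bound its gradient by the local density of guards.

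Let $M\ni0$ be a fundamental parallelepiped of $\Lambda$, and let $U=P_1+M$. Put
\[
D=\operatorname{diam}M+\sum_{\gamma\in\Gamma}|\gamma|,\qquad T=dD,\qquad W=[-T-D,\,T+D]^d .
\]
Let $Q$ be the cube of all $x$ with $x+W\subseteq[0,q]^d$. Let $\xi=\xi_0+\sum_{\gamma\in\Gamma}t_\gamma\gamma$, where $\xi_0$ is uniform in $[-T,T]^d$, each $t_\gamma$ is uniform in $[0,1]$, and all are independent. The function $f(x)=\Pr[x+\xi\in U]$ is Lipschitz.

Fix $\gamma\in\Gamma$, and let $\xi'=\xi-t_\gamma\gamma$. Integrating over $t_\gamma$ shows that, for almost every $x\in Q$,
\[
\ip{\nabla f(x)}\gamma=\Pr[x+\xi'+\gamma\in U]-\Pr[x+\xi'\in U].
\]
The point $x+\xi'$ falls in any one cell $p+M$ with probability at most $(2T)^{-d}$. If it can fall there, then the diametral ball of $\{p,p+\gamma\}$ lies in $x+W$, and in particular both points are in $P$. The cell contributes to the difference only if these two points are in different classes, and then their ball contains a guard. By Lemma~\ref{lem:six},
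\[
\ip{\nabla f(x)}\gamma\le6(2T)^{-d}\,|Z\cap(x+W)| .
\]
The right side does not depend on $\gamma$. Maximizing over $\gamma$ and integrating over $x$ gives
\begin{equation}\label{eq:grad}
c_2\sqrt d\int_Q|\nabla f|\le6(1+D/T)^d|Z|\le18|Z| .
\end{equation}

If $x\in Q$ and $0<f(x)<1$, then $x+W$ meets both classes. By Lemma~\ref{lem:balls}, there is then a guard within distance $O_d(1)$ of $x$. So $f$ takes only the values $0$ and $1$ on $Q$, apart from a set of volume $o(n)$. Moreover, $Q$ has volume $(1-o(1))n$, and $\int_Qf=|P_1|\pm o(n)$. Hence $\int_Q|f-\bar f|\ge(4/9-o(1))n$. By (F2), $\int_Q|\nabla f|\ge(8/9-o(1))n^{1-1/d}$, and \eqref{eq:grad} completes the proof.
\end{proof}

\section{A tight PTAS for piercing fat objects}\label{sec:ptas}

\subsection{Preliminaries}

In this section distances are in the $\ell_\infty$ norm, and boxes are closed and axis-parallel. Hidden constants depend on $d\ge2$ and on the fatness parameter $\alpha\ge1$.

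\begin{defn}
An \emph{object} is a bounded connected set $o\subset\R^d$ of positive diameter $\sigma(o)$, called its \emph{size}. It is \emph{fat} if, for every $x\in o$ and $0<s\le\sigma(o)$, it contains a cube of side $s/\alpha$ all of whose points are within distance $s$ of $x$.
\end{defn}

A convex object containing a cube of side $\sigma(o)/\alpha$ is fat, as one sees by shrinking that cube toward $x$. In particular, balls are fat.

The input is a family $\F$ of $n$ fat objects, and $\opt(\F)$ is the least number of points that stab them all. We assume that bounding boxes and membership tests take polynomial time. We also assume that a set $\Pi$ of \emph{candidates} can be computed in polynomial time, such that for every point $x$ some candidate stabs all the objects containing $x$. For objects of constant description complexity, take one point from each cell of the arrangement.

\begin{observation}\label{obs:grid}
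The points of the grid $(s/\alpha)\mathbb Z^d$ within distance $s$ of a set $A$ stab every fat object of size at least $s$ that meets $A$. If $A$ has diameter at most $s$, there are $O(1)$ such points. If $A$ is the boundary of a cube of side $L\ge s$, there are $O((L/s)^{d-1})$.
\end{observation}

The following reduction is essentially that of \cite{Cha03,BH16}.

\begin{lemma}\label{lem:pieces}
Given an integer $m\ge2$, one can compute, in polynomial time, subfamilies $\F_1,\F_2,\dots$ of $\F$, and a set $Z_0$ of $O(\opt(\F)/m)$ points that stabs all the other objects. Furthermore, $\opt(\F_i)=O(m^d)$ for all $i$, and $\sum_i\opt(\F_i)\le\opt(\F)$.
\end{lemma}
\begin{proof}
Repeatedly take the smallest unstabbed object, and use $O(1)$ points to stab all unstabbed objects that meet it. The objects taken are disjoint, so this gives a hitting set $X$ of size $O(\opt(\F))$.

While $|X|\ge m^d$, find a smallest cube containing at least $m^d$ points of $X$, and let $L$ be its side. By minimality, the concentric cube of side $3L$ contains $O(m^d)$ points of $X$. Let $s=L/(5m)$. The boundaries of the concentric cubes of sides $L(1+j/m)$, $j=1,\dots,m$, have disjoint $s$-neighborhoods. So one of these cubes, $D$, has only $O(m^{d-1})$ points of $X$ within distance $s$ of $\partial D$. Add these points to $Z_0$, along with the $O(m^{d-1})$ points that Observation~\ref{obs:grid} gives for $\partial D$ and $s$.

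Every current object that meets $\partial D$ is now stabbed. Discard the stabbed objects, and let those inside $D$ form the next subfamily. Continue with the objects outside $D$ and with $X\setminus D$, which stabs them. When $|X|<m^d$, the remaining objects form the last subfamily. There are $O(\opt(\F)/m^d)$ rounds, and objects from different subfamilies are disjoint.
\end{proof}

\subsection{Making an instance narrow}

A \emph{kd-tree} is a recursive partition of a box, in which each internal \emph{cell} is split in two by an axis-parallel hyperplane, its \emph{cut}.

\begin{theorem}\label{thm:narrow}
Let $\F$ be a finite family of fat objects, none containing another. Let $X$ be a set of at least $m$ points, and let $t=\lceil|X|/m\rceil$. There is a set $Z$ of $O(t)$ guards, and a kd-tree, such that
\begin{compactenum}[\quad(i)]
\item the root contains all the objects, and each leaf contains at most one point of $X$, and
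\item for every cell $B$, only $O\bigl(m\,t^{(d-2)/(d-1)}\bigr)$ points of $X\cap B$ lie in an object that is neither stabbed by $Z$ nor contained in $B$.
\end{compactenum}
\end{theorem}

We scale so that $X$ and all the objects lie in the unit cube. The proof uses two volume arguments: one for clusters of points, which bounds the width, and one for the objects, which bounds the number of guards.

\begin{lemma}\label{lem:clusters}
There is a partition of $X$ into clusters $X_1,\dots,X_t$ of at most $m$ points, and positive numbers $\ell_i\ge\operatorname{diam}X_i$, such that for every box $B$ with longest side $L$,
\[
\sum_{i:\,X_i\cap B\ne\emptyset}\min(1,\ell_i/L)^d=O(1).
\]
\end{lemma}
\begin{proof}
Peano's curve maps $[0,1]$ onto the unit cube. The image of an interval $I$ has volume $|I|$ and diameter at most $c|I|^{1/d}$, where $c=O(1)$. The images of intervals with disjoint interiors overlap in a null set; see \cite{Mil80}. Choose one preimage for each point of $X$. Cut $[0,1]$ into intervals $I_1,\dots,I_t$ of positive length, each holding at most $m$ of the preimages. This defines the clusters, and we put $\ell_i=c|I_i|^{1/d}$.

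If $X_i$ meets $B$, then $I_i$ has a subinterval of length $(\min(\ell_i,L)/c)^d$ whose image meets $B$. That image lies within distance $L$ of $B$. Comparing volumes gives the claim.
\end{proof}

For each object $o$, fix a dyadic cube $Q(o)$, its \emph{core}, with side between $\sigma(o)/(8\alpha)$ and $\sigma(o)/(4\alpha)$, such that the concentric cube $3Q(o)$ is contained in $o$. Fatness provides one.

\begin{lemma}\label{lem:cores}
Almost every point lies in $O(1)$ distinct cores.
\end{lemma}
\begin{proof}
Suppose that $Q(o')\subset Q(o)$, and that their sides differ by a factor of at least $8\alpha$. Then $\sigma(o')$ is at most the side of $Q(o)$. So $o'\subseteq3Q(o)\subseteq o$, which is excluded. Hence a nested chain of cores has length $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
\emph{The tree.} The root is the unit cube. A cell $B$ with at least two points of $X$ is cut orthogonally to its longest side, of length $L$, in the middle third of that side. Thus all cells have aspect ratio at most $3$, and the longest side shrinks by a factor of $2/3$ within every $d$ levels. Define
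\[
\delta_i(B)=\ell_i\,(\ell_i/L)^{1/(d-1)} .
\]
A cut $H$ of $B$ \emph{exposes} a point $y\in X_i\cap B$ if $\dist(y,H)\le\delta_i(B)$. A uniformly random cut does so with probability at most $6\min(1,\ell_i/L)^{d/(d-1)}$. By Lemma~\ref{lem:clusters} and H\"older's inequality, the expected number of exposed points is at most
\[
6m\sum_{i:\,X_i\cap B\ne\emptyset}\min(1,\ell_i/L)^{d/(d-1)}\le w,\qquad\text{where } w=O\bigl(m\,t^{(d-2)/(d-1)}\bigr).
\]
Choose the cut uniformly among the positions that expose at most $2w$ points. These make up at least half of the middle third, so the position has density at most $6/L$. Almost surely, no cut passes through a point of $X$.

\smallskip
\emph{The guards.} There are two rules.
\begin{compactenum}[\quad(a)]
\item For each $i$, add $O(1)$ guards that stab all the objects of size at least $\ell_i$ meeting $X_i$.
\item Add the center of $Q(o)$ whenever there are an index $i$, a cell $B$ with cut $H$, and a point $y\in o\cap X_i\cap B$, such that $\delta_i(B)<\dist(y,H)\le\sigma(o)<\ell_i$.
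\end{compactenum}

To count the guards of rule (b), fix $i$. Fix also a cube $Q$, of side $a$, that is the core of some object of size less than $\ell_i$ meeting $X_i$. Suppose that the rule applies to $i$, to an object $o$ with core $Q$, and to a cell $B$. Then both $B$ and its cut are within distance $O(a)$ of $Q$. Moreover, $\delta_i(B)<\sigma(o)$ means that $L>\ell_i^d/\sigma(o)^{d-1}$. Hence $L>a$ and $L=\Omega(\ell_i^d/a^{d-1})$.

For each $j$ with $2^{j+1}>a$, only $O(1)$ cells within distance $O(a)$ of $Q$ have their longest side in $[2^j,2^{j+1})$. Indeed, such cells have volume $\Omega(2^{jd})$, and almost every point lies in $O(1)$ of them. Conditioned on such a cell, its cut passes within $O(a)$ of $Q$ with probability $O(a/2^j)$. Summing over the relevant $j$, the rule applies to $i$ and $Q$ with probability $O\bigl((a/\ell_i)^d\bigr)$.

All these cubes $Q$ lie within distance $\ell_i$ of $X_i$. By Lemma~\ref{lem:cores}, their total volume is $O(\ell_i^d)$. So each cluster contributes $O(1)$ guards in expectation, and some outcome has $|Z|=O(t)$.

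\smallskip
\emph{The width.} Let $y\in X_i\cap B$ lie in an unstabbed object $o\not\subseteq B$. Then $o$ reaches beyond the hyperplane $H$ of some facet of $B$, and so $\dist(y,H)\le\sigma(o)$. This hyperplane is the cut of an ancestor $B'$ of $B$. By rule (a), $\sigma(o)<\ell_i$. By rule (b), $\dist(y,H)\le\delta_i(B')$. Thus $y$ is exposed by one of at most $2d$ cuts, and there are at most $4dw$ such points.
\end{proof}

\subsection{The algorithm}

Compute the pieces of Lemma~\ref{lem:pieces}, and handle each piece separately, as follows. Let $W=O(m^{d-1})$, with a sufficiently large constant.

\begin{compactenum}[\quad(A)]
\item While some object contains all the candidates of another remaining object, discard the former. This does not change which subsets of $\Pi$ are hitting sets. Afterwards, no object contains another.
\item If some set of at most $m$ candidates is a hitting set, return a smallest one.
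\item Otherwise, try every $Z\subseteq\Pi$ with $|Z|\le W$. Let $\G$ be the set of objects not stabbed by $Z$. Compute $T(\G,\emptyset)$, as defined below.
\item Return the solution that minimizes $|Z|+T(\G,\emptyset)$.
\end{compactenum}

\medskip
A \emph{block} is the set of all objects of $\G$ contained in some box. There are $n^{O(1)}$ blocks. For a block $\A$, and a set $Y\subseteq\Pi$ with $|Y|\le W$, let $T(\A,Y)$ be the least of the following values, or $\infty$ if none is available.
\begin{compactitem}
\item The value $|Y'|$, for a set $Y'$ of at most one candidate such that $Y\cup Y'$ stabs $\A$.
\item The value $|Y'|+T(\A_1,Y_1)+T(\A_2,Y_2)$. Here $\A_1,\A_2\subsetneq\A$ are blocks, $Y'$ is a set of at most $2W$ candidates such that $Y\cup Y'$ stabs $\A\setminus(\A_1\cup\A_2)$, and $Y_1,Y_2\subseteq Y\cup Y'$ have at most $W$ points each.
\end{compactitem}
By induction, a finite value comes with a set of at most $T(\A,Y)$ candidates that stabs $\A$ together with $Y$. The table is filled in $n^{O(W)}$ time.

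\subsection{Correctness}

\begin{lemma}\label{lem:dp}
For each piece $\F_i$, the algorithm returns a hitting set of size at most $(1+O(1/m))\opt(\F_i)$.
\end{lemma}
\begin{proof}
Let $X\subseteq\Pi$ be an optimal hitting set. We may assume that $m<|X|=O(m^d)$. Apply Theorem~\ref{thm:narrow} to $X$ and to the objects left after step (A), with $t=O(m^{d-1})$. It gives $O(|X|/m)$ guards. Both their number and the bound in (ii) are at most $W$. Replace each guard by a candidate that stabs all its objects, which preserves (ii). Step (C) tries the resulting set $Z$. It remains to show that $T(\G,\emptyset)\le|X|$ for this $Z$.

Let $\A$ be the block of a cell of the tree. Consider the points of $X$ that lie in some object of $\A$. Let $\partial\A$ consist of those that also lie in an object of $\G\setminus\A$, and let $\inn\A$ consist of the others. By (ii), $|\partial\A|\le W$. We claim that
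\[
T(\A,\partial\A)\le|\inn\A| .
\]
At a leaf we have $|\inn\A|\le1$, and the first option proves the claim. At an internal cell, let $\A_1$ and $\A_2$ be the blocks of its children $B_1$ and $B_2$. They are disjoint. If one of them equals $\A$, we are done by induction.

Otherwise, $\inn\A_1$ and $\inn\A_2$ are disjoint subsets of $\inn\A$. Let $Y'$ be the rest of $\inn\A$. A point of $Y'$ lies in some $B_j$, and in an object of $\G$ not contained in $B_j$. So $|Y'|\le2W$ by (ii). The set $\partial\A\cup Y'$ contains $\partial\A_1$, $\partial\A_2$, and every point of $X$ that lies in an object of $\A\setminus(\A_1\cup\A_2)$. The second option therefore applies with $Y_j=\partial\A_j$. By induction, its value is at most $|Y'|+|\inn\A_1|+|\inn\A_2|=|\inn\A|$.

At the root, $\A=\G$ and $\partial\A=\emptyset$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:ptas}
Fix $d\ge2$ and $\alpha$. Given $n$ fat objects in $\R^d$, of arbitrary sizes, and $0<\eps<1$, one can deterministically compute a $(1+\eps)$-approximation to their minimum hitting set in $n^{O(1/\eps^{d-1})}$ time.
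\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:pieces} and~\ref{lem:dp}, the set $Z_0$ and the solutions of the pieces together form a hitting set of size at most $(1+O(1/m))\opt(\F)$. The running time is $n^{O(m^{d-1})}$. Take $m=\Theta(1/\eps)$.
\end{proof}

Assuming Gap-ETH, for every $d\ge2$ there is a $\gamma>0$ such that no PTAS for piercing unit balls runs in time $n^{\gamma/\eps^{d-1}}$ \cite[Theorem~2]{CKO26}. The exponent in Theorem~\ref{thm:ptas} is thus optimal up to a constant factor.

\section{Conclusions}

One sphere can always separate a Voronoi diagram with balance $1/3$ and $O(\sqrt d\,n^{1-1/d})$ guards, and neither bound can be improved. For piercing fat objects, allowing arbitrary sizes does not change the exponent of the best approximation scheme.

Two questions are left open. Theorem~\ref{thm:size} needs $n$ to be large in terms of $d$, and we expect the answer for all $n>d$ to be $\Theta(\min(n,\sqrt d\,n^{1-1/d}))$. Also, our dynamic program needs a polynomial set of candidates, and we know of no such set for the infinite family of balls defined by a prescribed Voronoi partition. We do not know whether the running time $n^{O(1/\eps^d)}$ of \cite{BH16} is optimal for that problem.

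\appendix

\section{Exact piercing has no sublinear exponent}\label{sec:hard}

Here we show that Theorem~\ref{thm:ptas} cannot be obtained by solving the pieces exactly. Placing gadgets in convex position is a familiar device; see, e.g., \cite{MP15}.

\begin{theorem}
Assuming ETH, for no $d\ge2$ can a minimum hitting set of $n$ fat convex polytopes in $\R^d$, each of constant complexity, be computed in time $n^{o(\opt)}$.
\end{theorem}
\begin{proof}
Under ETH, no algorithm finds a $k$-clique in a graph on $\{1,\dots,N\}$ in time $f(k)N^{o(k)}$, for any computable $f$ \cite{CHKX06}. We reduce this problem to the case $d=2$. For larger $d$, replace each object $o$ by $o\times[0,\sigma(o)]^{d-2}$.

Take a convex polygon with $2k$ sides that lies in $[-4,4]^2$ and contains $D=[-1,1]^2$ in its interior. In the interior of each side, choose a segment and parametrize it by $[1,N]$. Name the parameters $x_1,x_1',\dots,x_k,x_k'$. On each segment, erect a closed square outside the polygon. These $2k$ squares are disjoint, and they are our first objects.

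A \emph{literal}, such as $x_i\le a$ or $x_i'\ge a$, is a possibly empty subinterval of a segment. A \emph{clause} is the convex hull of $D$ and at most four literals on different segments. It is fat, and it meets the squares exactly in its literals. The remaining objects are the clauses
\begin{compactenum}[\quad(1)]
\item $(x_i\ge a+1)\vee(x_i'\le a)$, for all $i$ and $a=1,\dots,N-1$, and
\item $(x_i\le u-1)\vee(x_i'\ge u+1)\vee(x_j\le v-1)\vee(x_j'\ge v+1)$, for all $i<j$, and all vertices $u,v$ that are equal or nonadjacent.
\end{compactenum}
There are $O(k^2N^2)$ objects, and $2k\le\opt\le2k+1$. A clique $u_1,\dots,u_k$ gives a hitting set of size $2k$, by taking $x_i=x_i'=u_i$.

Conversely, a hitting set of size $2k$ has exactly one point in each square, and no other points. Call a literal true if it contains one of these points, so that every clause has a true literal. Let $u_i$ be the largest $u\in\{1,\dots,N\}$ for which $x_i\le u-1$ is false. Then $x_i'\ge u_i+1$ is false as well. This is clear if $u_i=N$. Otherwise, $x_i\le u_i$ is true, so $x_i\ge u_i+1$ is false, and (1) makes $x_i'\le u_i$ true. By (2), the vertices $u_1,\dots,u_k$ form a clique.
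\end{proof}

\end{document}
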